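\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Exact Crooks and Jarzynski relations for a quantum work agent of finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When work is read from the energy of a dynamical agent, recoil and quantum uncertainty spoil the fluctuation relations. We show that for a piston the error can be made zero. For any finite system, any protocol and any piston mass $M$, a static addition to the coupling makes the piston record exactly the work statistics of the ideal drive, forward and backward, at all temperatures. Its energy only has to be sharp and sufficient to pay for the work. Besides a potential on the piston, the addition involves only the driven observable, even if a finite bath is strongly coupled. For generic protocols a more general addition gives exactness also for the completed strokes of a normalizable wavepacket. We then determine the price. For a heavy piston the weakest addition of fixed range scales as $M^{-1/2}$, although the error that it removes is of order $1/M$. Finally, a sum rule fixes the violation of the Jarzynski equality, integrated over the piston energy, in terms of equilibrium data alone.
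\end{abstract}

\maketitle

\section{Introduction}

The fluctuation theorem of Crooks \cite{Crooks} and the equality of Jarzynski \cite{Jarzynski} are among the few exact statements about strongly driven systems. Their standard quantum versions \cite{KT} assume a classical drive and two energy measurements on the system. Cohen and Imry \cite{CI} proposed instead to treat the control parameter as the coordinate of a quantum ``agent'', such as a piston, and to obtain the work from one late measurement of its energy. They derived the Crooks relation up to the quantum uncertainties of the agent, and regarded a trade-off between its position and energy uncertainties as the limit of validity of the theorem.

Later results are of three kinds. First, ideal driving and the ideal relations are recovered exactly with an agent whose energy is unbounded from below \cite{AMOP,VC,Cep}. A ground state produces corrections \cite{LMH}, and a finite clock leaves a small error \cite{WSO}. Second, there are exact but modified relations for realistic agents. They compare matched pairs of agent states \cite{Aberg,Holmes}, or contain an additional term that depends on the agent \cite{J24,JDR}. Third, the original relations are recovered approximately for a heavy and energetic particle \cite{J22,J23}. Han, Cohen and Sela \cite{HCS} and Varma and Cohen \cite{VC} have expressed the limitations as back-reaction and uncertainty inequalities. Ref.~\cite{VC} asks under what conditions an agent of finite mass reproduces the statistics of an ideal drive.

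Our objective is to answer this question with no error term, for a piston with an ordinary kinetic energy and a local, time independent coupling. We find that no condition on the mass is needed if the coupling is suitably shaped. Exact scattering gates \cite{gate}, and potentials with prescribed amplitudes \cite{Most}, have been constructed before at a single energy. A fluctuation theorem requires more, because different initial levels put the collision at different total energies, and one potential must serve them all.

{\em Outline:} We recall the ideal process and describe the piston as a scatterer. We prove the exact Crooks relation, first for a sharp energy and then for a wavepacket. Next we find how weak the required coupling can be, and derive a sum rule that shows what no design can achieve. The role of the bath is discussed last.

\section{The ideal work process}

We set $\hbar=1$. The driven object, including a bath if there is one, has finite dimension $d$. Its Hamiltonian $H(X)$ is piecewise continuous, and equals $H_0$ for $X\le0$ and $H_1$ for $X\ge L$. We fix a real linear space $\mathcal A$ of Hermitian matrices that contains the identity and all the differences $H(X)-H_0$. For $H(X)=H_0+\lambda(X)A$ one may take the span of $1$ and $A$.

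The levels of $H_s$ are $E^{(s)}_n$, with $s=0,1$. The canonical state $\rho_s$ has weights $p^{(s)}_n=\exp[-\beta(E^{(s)}_n-F_s)]$. The ideal drive $X=vt$ generates an evolution operator $U$, with elements $U_{mn}=\langle m^{(1)}|U|n^{(0)}\rangle$. With $\omega_{mn}=E^{(1)}_m-E^{(0)}_n$, the forward and reversed work distributions are
\begin{align}
P_F(W)&=\sum_{m,n}p^{(0)}_n|U_{mn}|^2\,\delta(W-\omega_{mn}),\nonumber\\
P_R(W)&=\sum_{m,n}p^{(1)}_m|U_{mn}|^2\,\delta(W+\omega_{mn}).\label{ideal}
\end{align}
Comparing term by term gives \cite{KT}
\begin{equation}\label{crooks}
P_F(W)=e^{\beta(W-F_1+F_0)}P_R(-W),
\end{equation}
and integration gives the Jarzynski equality. An agent that realizes the probabilities $|U_{mn}|^2$ in both directions therefore obeys both relations at every temperature.

\section{The piston as a scatterer}

We now let $X$ be the position of a piston of mass $M$:
\begin{equation}\label{Htot}
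\mathcal H=\frac{P^2}{2M}+H(X)+C(X).
\end{equation}
The ``compensator'' $C(X)$ is a bounded, piecewise continuous Hermitian matrix with compact support. The bare piston has $C=0$. In all cases $\mathcal H$ is time independent and bounded from below.

In a forward run the system is in $\rho_0$, and the piston arrives from the left with kinetic energy $K$. In a reversed run the Hamiltonian and $\rho_1$ are complex conjugated, and the piston arrives from the right with kinetic energy $\bar K$. The only measurement is that of $P$ after the collision. The work is the loss of kinetic energy, and the sign of $P$ tells whether the piston has completed the stroke or bounced back.

A channel $\alpha=(s,n)$ has threshold $E_\alpha=E^{(s)}_n$ and canonical weight $p_\alpha=p^{(s)}_n$. At total energy $E$ the scattering matrix $S$ is unitary on the open channels, and conjugating $\mathcal H$ transposes it. We write $w_{\alpha'\alpha}(E)=|S_{\alpha'\alpha}(E)|^2$, and set it to zero if either channel is closed.

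Suppose that the incoming packet has an energy density $\phi$ supported in $[K-\sigma,K+\sigma]$. The transition $\alpha\to\alpha'$ has probability
\begin{equation}\label{packet}
\int\phi(K')\,w_{\alpha'\alpha}(K'+E_\alpha)\,dK',
\end{equation}
and leaves the piston with an energy within $\sigma$ of $K-(E_{\alpha'}-E_\alpha)$. We take $2\sigma$ smaller than the distance between distinct values of $E_{\alpha'}-E_\alpha$. Rounding the outcome then identifies the work without error. This use of a narrow packet is that of Ref.~\cite{J23}. By a {\em sharp} energy we mean the limit $\sigma\to0$.

To test the Jarzynski equality for a piston that enters from side $s$ we use $J_s=\langle e^{-\beta(W-\Delta F)}\rangle$. Here $\Delta F=F_{s'}-F_s$, where $s'$ is the exit side, so a bounce has $\Delta F=0$. Inserting the canonical weights gives
\begin{equation}\label{J}
J_s(K)=\sum_{\alpha'}p_{\alpha'}\sum_{\alpha\,\in\,\text{side }s}w_{\alpha'\alpha}(K+E_\alpha).
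\end{equation}
For cyclic processes this formula appears in Ref.~\cite{J24}. Unitarity does not force $J_s=1$, because the terms of the inner sum refer to different total energies.

We shall work with transfer matrices. The stationary equation is $\psi''=2M(H+C-E)\psi$. On side $s$, for $E$ not a threshold, define
\begin{align}
&k=|2M(E-H_s)|^{1/2},\quad q=k^{1/2}\psi,\quad p=k^{-1/2}\psi',\nonumber\\
&a=(q-ip)/2,\qquad b=(q+ip)/2.\label{ab}
\end{align}
In open channels $a$ and $b$ are the flux normalized amplitudes of the right and left moving waves. The matrix $\TT(E)$ maps $(a,b)$ across the interaction region from left to right. It conserves the flux $|a|^2-|b|^2$ and has unit determinant, so $\TT\in SU(d,d)$. If all channels are open, the transmission matrix from the left is $t=(\TT_{aa}^\dagger)^{-1}$.

\section{The exact Crooks relation}\label{sExact}

Let $W_{\max}$ and $W_{\min}$ be the extreme values of $\omega_{mn}$ over the pairs with $U_{mn}\ne0$. Assume that
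\begin{equation}\label{energy}
K>\max(0,W_{\max}),\qquad \bar K>\max(0,-W_{\min}).
\end{equation}
Let $\EE_1,\dots,\EE_N$ be the distinct values among the total energies $K+E^{(0)}_n$ and $\bar K+E^{(1)}_m$. We assume that none is a threshold, which excludes finitely many values of $K$ and $\bar K$.

{\bf Claim 1.--} {\em For every $M>0$ there is a piecewise constant compensator with values in $\mathcal A$, supported in $X\le0$, with the following property. At the sharp energies $K$ and $\bar K$ the piston never bounces, and its work distributions are exactly those of Eq.~(\ref{ideal}), for all $\beta$. If all the $\EE_j$ lie above the spectrum of $H_0$, then $\sup\|C\|$ can be made arbitrarily small.}

The thresholds in Eq.~(\ref{energy}) cannot be lowered, since a piston cannot deliver more energy than it has. The proof has four steps.

{\bf First step: what has to be matched.--} It suffices that every $\TT(\EE_j)$ be block diagonal, with an upper block $u_j$ whose elements have moduli $|U_{mn}|$. Such a block is unitary by flux conservation.

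Indeed, at $\EE_j=K+E^{(0)}_n$ take $a=|n^{(0)}\rangle$ and $b=0$ on the left. On the right, $a=u_j|n^{(0)}\rangle$ and $b=0$. By Eq.~(\ref{energy}) only open channels are occupied. This is therefore the scattering solution, with no reflection and with probabilities $|U_{mn}|^2$. At $\EE_j=\bar K+E^{(1)}_m$ take $a=|m^{(1)}\rangle$ and $b=0$ on the right, so that $a=u_j^\dagger|m^{(1)}\rangle$ and $b=0$ on the left. The complex conjugate of this solution describes the reversed run, with the same probabilities.

To choose a target, consider the equations of an ideal agent,
\begin{equation}\label{idealeq}
a'=iQa,\quad b'=-iQb,\quad Q=(E-H(X))/v.
\end{equation}
Their propagator across $[0,L]$ is $\diag(U_E,V_E)$, where $U_E=e^{iEL/v}U$. We shall arrange that
\begin{equation}\label{target}
\TT(\EE_j)=\diag\big(e^{i\theta}U_{\EE_j},\,e^{-i\theta}V_{\EE_j}\big),\quad j=1,\dots,N.
\end{equation}

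The phase $\theta$ serves to exclude bound states at the $\EE_j$. A bound state has $p=q$ on the left and $p=-q$ on the right, that is, $b=ia$ and $b=-ia$ respectively. It thus requires $\det(e^{i\theta}U_{\EE_j}+e^{-i\theta}V_{\EE_j})=0$. This happens for finitely many $\theta$ modulo $2\pi$, and we avoid them.

By flux conservation, a bounded solution with no incoming wave is a bound state. Hence the $2d$ matching equations that determine $S$ are nonsingular at $\EE_j$, and $S(E)$ is analytic there. In particular the limit $\sigma\to0$ of Eq.~(\ref{packet}) is the value at the sharp energy.

{\bf Second step: the algebra of the couplings.--} We treat the $N$ energies together. A hat denotes a direct sum of $N$ copies, and $\hat E=\bigoplus_j\EE_j1$. For a Hermitian matrix $Q$ of size $Nd$ define
\begin{gather*}
\se(Q)=\begin{pmatrix}0&Q\\0&0\end{pmatrix},\qquad
\sff(Q)=\begin{pmatrix}0&0\\Q&0\end{pmatrix},\\
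\sh(Q)=\begin{pmatrix}Q&0\\0&-Q\end{pmatrix}.
\end{gather*}
With $\{Q,R\}=QR+RQ$, direct multiplication gives
\begin{gather}
[\se(1),\sff(Q)]=\sh(Q),\quad [\sh(Q),\se(R)]=\se(\{Q,R\}),\nonumber\\
[\sh(Q),\sff(R)]=-\sff(\{Q,R\}).\label{comm}
\end{gather}
These are the relations of the Tits--Kantor--Koecher construction \cite{Koecher}.

Choose a constant $u_0\ge0$ such that $Q_0=2M(\hat H_0-u_0-\hat E)$ is negative definite. If all the $\EE_j$ lie above the spectrum of $H_0$, take $u_0=0$. The compensator will consist of segments on which $C=-u_0+c$, with $c\in\mathcal A$ and $\|c\|\le\delta$. Here $\delta>0$ is any number small enough to keep $Q_0+2M\hat c$ negative definite. On such a segment $(\psi,\psi')$ evolves with the generator
\begin{equation}\label{Y}
Y_c=\se(1)+\sff(Q_0+2M\hat c).
\end{equation}
Let $\mathfrak g$ be the real Lie algebra generated by the $Y_c$, and $\mathcal G$ the connected matrix group that it generates.

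Taking differences, $\mathfrak g$ contains $\sff(\hat c)$ for all $c\in\mathcal A$, and in particular $\sff(1)$. It then contains $[Y_0,\sff(1)]=\sh(1)$ and $[\sh(1),Y_0]=2\se(1)-2\sff(Q_0)$. Hence it contains $\se(1)$ and $\sff(Q_0)$ separately.

Let $\mathcal J$ be the space of Hermitian $Q$ with $\sff(Q)\in\mathfrak g$. By Eq.~(\ref{comm}), for $Q\in\mathcal J$ also $\sh(Q)$ and $\se(Q)$ are in $\mathfrak g$, and $\mathcal J$ is closed under anticommutators. So $\mathcal J$ contains every real polynomial, and hence every real function, of each of its elements. It also contains $\hat H(X)-\hat E$ for every $X$.

The algebra $\mathfrak g$ is generated by the $\se(Q)$ and $\sff(Q)$ with $Q\in\mathcal J$. It is therefore invariant under Hermitian conjugation, and hence reductive. Each of these generators is a multiple of its commutator with $\sh(1)$, so $\mathfrak g=[\mathfrak g,\mathfrak g]$ is semisimple. A connected semisimple matrix group is closed \cite{Mostow}. Thus the topology of $\mathcal G$ is the ordinary matrix topology.

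{\bf Third step: the target is in the group.--} The following matrices belong to $\mathcal G$.

(i) The propagator $\TT_{\rm str}$ of $(\psi,\psi')$ across the bare stroke $[0,L]$. Its generator is $\se(1)+\sff(2M(\hat H(X)-\hat E))$.

(ii) The maps $\mathsf N_s$ from $(\psi,\psi')$ to $(q,p)$ on the two sides. They equal $\exp\sh(\frac12\ln\hat k)$, and $\ln\hat k$ is a real function of $\hat H_s-\hat E$.

(iii) The direct sum $\mathsf R$ of the targets in Eq.~(\ref{target}), written in the variables $(q,p)$. In these variables Eq.~(\ref{idealeq}) has the generator $\se(Q)-\sff(Q)$, with $Q=(\hat E-\hat H(X))/v\in\mathcal J$. The phase $\theta$ is generated by $\se(1)-\sff(1)$.

Equation~(\ref{target}) holds if the compensator propagates $(\psi,\psi')$ by
\begin{equation}\label{Tstar}
\TT_*=\TT_{\rm str}^{-1}\,\mathsf N_1^{-1}\,\mathsf R\,\mathsf N_0\ \in\ \mathcal G .
\end{equation}
No assumption on degeneracies or symmetries was needed.

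{\bf Fourth step: the whole group is reached.--} We use the recurrence argument of geometric control theory \cite{JS}. Let $\Sigma$ be the semigroup of products of factors $\exp(\ell_iY_{c_i})$ with lengths $\ell_i>0$. These are the propagators of our compensators.

Each $Y_c$ describes stable harmonic oscillations, so $\exp(\ell Y_c)$ returns arbitrarily close to the identity at arbitrarily large $\ell$. The closure of $\Sigma$ therefore contains $\exp(\ell Y_c)$ also for negative $\ell$. These one parameter groups generate $\mathcal G$, so $\Sigma$ is dense in $\mathcal G$.

We also use Krener's theorem \cite{Krener}, in the following form. If a family of matrices generates $\mathfrak g$, one can choose $\dim\mathfrak g$ of them, with repetitions allowed, such that the map from the lengths $\ell_i$ to the product of the exponentials is a diffeomorphism from some open set of positive lengths onto an open set $\mathcal O\subset\mathcal G$.

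By density, the open set $\TT_*\mathcal O^{-1}$ contains some $\mathsf S\in\Sigma$. Hence $\TT_*\in\mathsf S\,\mathcal O\subset\Sigma$, which proves Claim~1. Note that a whole neighborhood of $\TT_*$ in $\mathcal G$ is obtained, with lengths that depend continuously on the target.

\section{Wavepackets of finite width}\label{sPacket}

With the compensator of Claim~1, analyticity shows that a packet of mean energy $K$ has an error $O(\sigma^2)$ in Eq.~(\ref{packet}). This tends to zero at fixed mass and fixed mean energy. Generically even this error can be removed, if occasional bounces are tolerated.

{\bf Claim 2.--} {\em Let $\mathcal A$ be the space of all Hermitian matrices, and let all $U_{mn}\neq0$. Suppose that all channels are open at the energies $\EE_j$, and that no forward total energy equals a reversed one. Fix $M>0$ and $0<r<1$. For all forward and reversed packets of sufficiently small width $\sigma>0$ there is a compensator for which the piston bounces with probability $r$, whatever the initial level. The completed strokes have exactly the distributions of Eq.~(\ref{ideal}).}

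Now $\mathcal J$ contains $\hat H_0$, hence $\hat E$ and its spectral projectors, hence all block diagonal Hermitian matrices. For each block the $\se(Q)$ and $\sff(Q)$ generate $su(d,d)$. So the matrices $\TT(\EE_j)$ can be prescribed independently in $SU(d,d)$.

Any invertible $t$ with $\|t\|<1$ is a possible transmission matrix. To see this, write the polar decomposition $(t^\dagger)^{-1}=u\cosh\xi$, with $u$ unitary and $\xi>0$, and take
\[
\TT=\diag(u,u^\dagger)\,\exp\begin{pmatrix}0&\xi\\ \xi&0\end{pmatrix}.
\]
This element of $SU(d,d)$ depends continuously on $t$.

Let $x=(x_{mn},\bar x_{mn})$ range over a small closed cube, whose center $x_*$ has both entries equal to $(1-r)|U_{mn}|^2$. At every $\EE_j$ start from $t=\sqrt{1-r}\,U$. At the energy $K+E^{(0)}_n$ change the moduli in column $n$ to $\sqrt{x_{mn}}$. At the energy $\bar K+E^{(1)}_m$ change the moduli in row $m$ to $\sqrt{\bar x_{mn}}$. These instructions do not conflict. By the last remark of Sec.~\ref{sExact}, they are realized by compensators that depend continuously on $x$.

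At sharp energies the forward and reversed transmission probabilities are now the entries of $x$. For the packets they are $x+\varrho(x)$. Here $\varrho$ is continuous, and tends to zero uniformly on the cube as $\sigma\to0$, because $S$ is jointly continuous in $x$ and $E$. For small $\sigma$ the map $x\mapsto x_*-\varrho(x)$ sends the cube into itself, and Brouwer's theorem gives a fixed point. There the transmission probabilities are $(1-r)|U_{mn}|^2$ in both directions, as claimed.

The packets can be chosen with finite uncertainties in both position and energy. Such uncertainties therefore do not force any error in Eq.~(\ref{crooks}).

\section{The price for a heavy piston}\label{sHeavy}

The construction above gives no bound on the length of the compensator. We now fix its range and ask how weak it can be. Let $H(X)$ be twice continuously differentiable on the whole line. Take sharp energies $K=\bar K=Mv^2/2$, with $M\to\infty$ at fixed $v$. Define
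\[
\eta=\frac1v\int\|C\|\,dX,\qquad \gamma=\frac1v\frac{d\langle W\rangle_R}{dv},
\]
where $\langle W\rangle_R$ is the mean work of the ideal reversed process, for fixed $H(X)$. It is analytic in $v>0$, so either it is constant or $\gamma$ has only isolated zeros.

{\bf Claim 3.--} {\em For compensators supported in a fixed interval, with $\eta\le1$,
\begin{equation}\label{defect}
J_0=1+\frac{\gamma}{M}+O\Big(\eta^2+\frac{\eta}{M}+\frac1{M^2}\Big).
\end{equation}
Hence for $\gamma\neq0$ the Jarzynski equality requires $\eta\ge{\rm const}\cdot M^{-1/2}$ at large $M$. Conversely, there is a length $\ell$ such that, for all large $M$, some smooth Hermitian compensator on $[-\ell,0]$ with $\sup\|C\|=O(M^{-1/2})$ gives Eq.~(\ref{ideal}) exactly, with no bounces.}

The constants depend on the protocol, on $\beta$ and on the interval, but not on $M$ or $C$.

\subsection{The equation for the slow amplitudes}

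Set $v=1$ and $E=M/2+\epsilon$. The relevant values $\epsilon_j$ are the distinct levels of $H_0$ and $H_1$. Use Eq.~(\ref{ab}) at every point, with $k=[2M(E-H(X))]^{1/2}$. The Schr\"odinger equation becomes
\begin{align*}
a'&=(ik+\Gamma_-)a+\Gamma_+b-i\tilde C(a+b),\\
b'&=(-ik+\Gamma_-)b+\Gamma_+a+i\tilde C(a+b),
\end{align*}
where $\tilde C=Mk^{-1/2}Ck^{-1/2}$, and $\Gamma_\pm$ are the Hermitian and anti-Hermitian parts of $(k^{1/2})'k^{-1/2}$.

Up to terms $O(M^{-2})$ we have $\Gamma_-=0$, $\Gamma_+=-H'/2M$ and $k=M+\Lambda$, where
\[
\Lambda=(\epsilon-H)-(\epsilon-H)^2/2M .
\]
Also $\tilde C=C+O(\|C\|/M)$. Remove the factors $e^{iMX}$ from $a$ and $e^{-iMX}$ from $b$, keeping the same letters. We compare the result with
\begin{align}
a'&=i(\Lambda-C)a-iCe^{-2iMX}b,\nonumber\\
b'&=-i(\Lambda-C)b+iCe^{2iMX}a.\label{slow}
\end{align}
Duhamel's formula expresses the difference of the two propagators as an integral of the omitted terms. Both propagators, and the integrals of the norms of their derivatives, are bounded uniformly in $M$. The omitted term $e^{\mp2iMX}H'/2M$ thus contributes $O(M^{-2})$, after one integration by parts. The others are estimated directly. So Eq.~(\ref{slow}) gives $\TT$ up to $O(M^{-2}+\eta/M)$.

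\subsection{The lower bound}

Put $\zeta=\eta^2+\eta/M+M^{-2}$. The off diagonal couplings in Eq.~(\ref{slow}) produce reflection amplitudes $O(\eta)$, and change the diagonal blocks by $O(\eta^2)$. Hence the reflection probabilities are $O(\zeta)$. Up to a scalar phase and an error $O(\zeta)$, the matrix $t$ is the unitary generated by the Hamiltonian
\[
(1-\epsilon/M)H+H^2/2M+C .
\]
Let $\tilde U$ be this unitary at $\epsilon=0$. It differs from the ideal propagator across the same interval by $O(\eta+1/M)$. To first order, the factor $1-\epsilon/M$ is a change of velocity by $\epsilon/M$. Therefore
\[
|t_{mn}|^2=|\tilde U_{mn}|^2+\frac{\epsilon}{M}\,\partial_v|U_{mn}|^2+O(\zeta).
\]
Insert this in Eq.~(\ref{J}), with $\epsilon=E^{(0)}_n$. Since $\tilde U$ is unitary and independent of $n$, the first term sums to one. Since $\sum_n\partial_v|U_{mn}|^2=0$, in the second term we may replace $E^{(0)}_n$ by $E^{(0)}_n-E^{(1)}_m$. It then sums to $M^{-1}\partial_v\langle W\rangle_R$. This proves Eq.~(\ref{defect}).

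In words, at first order a weak compensator only changes the unitary, and every unitary obeys the Jarzynski equality. The correction has to come from the second order.

\subsection{A compensator that attains the bound}

We use a grating that couples the forward and backward waves. On $[-\ell,0]$ let
\begin{equation}\label{grating}
C=i\,e^{2iMX}e^{-iH_0X}B(X)\,e^{-iH_0X}+{\rm h.c.},
\end{equation}
where $B$ is smooth, and $B$ and $B'$ are $O(M^{-1/2})$. Pass to the interaction picture of Eq.~(\ref{idealeq}), with origin at $X=0$. Let $\mathsf Y$ be the $N$-tuple of exact transfer matrices from $-\ell$ to $L$ in this picture. It belongs to $SU(d,d)^N$. If $\mathsf Y=1$, the criterion in the first step of Sec.~\ref{sExact} is met.

At $\epsilon=\epsilon_j$ the compensator contributes to Eq.~(\ref{slow}) the generator
\[
\mathcal B_j(X)=\begin{pmatrix}0&Be^{-2i\epsilon_jX}\\ B^\dagger e^{2i\epsilon_jX}&0\end{pmatrix},
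\]
and terms proportional to $e^{\pm2iMX}$ or $e^{\pm4iMX}$. The latter change $\mathsf Y$ by $O(M^{-3/2})$, again by integration by parts. Expanding to second order in $\mathcal B$,
\begin{gather}
\ln\mathsf Y=Z_0/M+\Omega_1+\Omega_2+O(M^{-3/2}),\label{magnus}\\
\Omega_1=\int\mathcal B,\qquad
\Omega_2=\frac12\iint_{X'<X}[\mathcal B(X),\mathcal B(X')].\nonumber
\end{gather}
Here $Z_0$ comes from the term $(\epsilon-H)^2/2M$ in $\Lambda$. It is independent of $B$ and of $M$. We call $\Omega_1$ the {\em area} of the grating.

The functions $e^{-2i\epsilon_iX}$ are linearly independent. So there are smooth $\chi_j$, supported in $(0,1)$, with $\int\chi_je^{-2i\epsilon_iX}dX=\delta_{ij}$. For any matrix $B_0$, the pulse
\[
B(X)=B_0\,e^{2i\epsilon_jX_0}\chi_j(X-X_0)
\]
has zero area in the factors $i\ne j$. In factor $j$ its area is the off diagonal element of $su(d,d)$ with upper block $B_0$. Its own $\Omega_2$ is $O(\|B_0\|^2)$, uniformly in $X_0$.

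Replace the pulse by a {\em train} of $\nu$ consecutive pulses, each with $B_0/\nu$. The area is unchanged. The areas of the individual pulses commute, so the $\Omega_2$ of the train is only $O(\|B_0\|^2/\nu)$. Four consecutive trains with areas $\mathsf a,\mathsf b,-\mathsf a,-\mathsf b$ have
\[
\Omega_1=0,\qquad
\Omega_2=[\mathsf b,\mathsf a]+O\big((\|\mathsf a\|^2+\|\mathsf b\|^2)/\nu\big).
\]

The algebra $su(d,d)$ is spanned by its off diagonal elements and their commutators. Choose a basis of $su(d,d)^N$ in which each element $\mathsf z_\mu$ lies in a single factor, and is either off diagonal or a commutator $[\mathsf b_\mu,\mathsf a_\mu]$ of off diagonal elements. Given $z=\sum_\mu z_\mu\mathsf z_\mu$, build a grating as follows. For a basis element of the first type use one train, of area $z_\mu\mathsf z_\mu$. For one of the second type use four trains, with
\[
\mathsf a=\sqrt{|z_\mu|}\;\mathsf a_\mu,\qquad
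\mathsf b={\rm sgn}(z_\mu)\sqrt{|z_\mu|}\;\mathsf b_\mu .
\]
Place these groups one after the other, in fixed positions. The grating depends continuously on $z$ and has amplitude $O(|z|^{1/2})$. The groups of four have zero area and produce no cross terms with other groups. Hence
\[
\Omega_1+\Omega_2=z+O(|z|/\nu)+O(|z|^2).
\]

Fix $\nu$ so large that the first error is at most $|z|/2$. This fixes $\ell$ and $Z_0$. Let $R=2|Z_0|+2$. For $|z|\le R/M$ and large $M$, Eq.~(\ref{magnus}) gives
\[
|z-\ln\mathsf Y(z)|\le\frac{|Z_0|+R/2}{M}+O(M^{-3/2})\le\frac RM .
\]
Thus $z\mapsto z-\ln\mathsf Y(z)$ is a continuous map of a ball in $su(d,d)^N$ into itself. At its fixed point $\mathsf Y=1$ exactly, and $\sup\|C\|=O(M^{-1/2})$. This completes the proof of Claim~3.

\section{A sum rule for the Jarzynski equality}

One may hope for a single piston that is exact at all energies. The following identity rules this out. In it $J_0$ and $J_1$ refer to the two directions of motion under the same $\mathcal H$. For a real Hamiltonian these are the forward and reversed runs.

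{\bf Claim 4.--} {\em For every mass, every protocol and every compensator,
\begin{align}
\int_0^\infty\big[J_0(K)&+J_1(K)-2\big]\,dK\nonumber\\
&={\rm Tr}\big[(H_1-H_0)(\rho_0-\rho_1)\big].\label{sumrule}
\end{align}
The integral is understood as the limit of integrals over $[0,K_c]$.}

Unitarity gives $\sum_\alpha w_{\alpha'\alpha}(K+E_{\alpha'})=1$ for almost every $K>0$. Also $\sum_{\alpha'}p_{\alpha'}=2$. By Eq.~(\ref{J}) the integrand is therefore
\[
\sum_{\alpha,\alpha'}p_{\alpha'}\big[w_{\alpha'\alpha}(K+E_\alpha)-w_{\alpha'\alpha}(K+E_{\alpha'})\big].
\]
The function $w_{\alpha'\alpha}(E)$ vanishes below the higher of the two thresholds. On integration the lower limits cancel, and only a boundary term is left:
\begin{equation}\label{finite}
\int_0^{K_c}\![J_0+J_1-2]\,dK=\sum_{\alpha,\alpha'}p_{\alpha'}\!\int_{K_c+E_{\alpha'}}^{K_c+E_\alpha}\!\!w_{\alpha'\alpha}\,dE .
\end{equation}

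It remains to find $w$ at high energy. Expand $(\psi,\psi')$ in the waves $e^{\pm ik_0X}$, with $k_0=\sqrt{2ME}$. The coefficients vary at a relative rate $O(M\|H+C\|/k_0)$, which tends to zero. The ratios of the channel wavenumbers to $k_0$ tend to one. Hence the reflection probabilities vanish, and the transmission probabilities tend to the sudden values $|\langle m^{(1)}|n^{(0)}\rangle|^2$. The right side of Eq.~(\ref{finite}) therefore tends to ${\rm Tr}\,\rho_1(H_0-H_1)+{\rm Tr}\,\rho_0(H_1-H_0)$, which proves the claim.

The right side of Eq.~(\ref{sumrule}) equals
\[
\beta^{-1}\big[D(\rho_0\|\rho_1)+D(\rho_1\|\rho_0)\big],
\]
where $D$ is the relative entropy. It is strictly positive unless $H_1-H_0$ is a multiple of the identity. With this exception, every piston of finite mass violates the Jarzynski equality, in at least one direction, on a set of energies of positive measure. A compensator can move the violation away from the working energy, but cannot change its integral.

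\section{The role of the bath}

No step required a weak coupling to the bath. Suppose that $H_0$ includes a finite bath and its interaction with the system, and that the drive acts through a system observable $A$. The compensator of Claim~1 then has the form $c_0(X)+c_1(X)A$. It contains no bath operator, and the bath is never measured. The right side of Eq.~(\ref{sumrule}) involves only the reduced equilibrium states of the system.

The free energies in Eq.~(\ref{crooks}) are those of the coupled whole, as is known for an ideal drive \cite{strong}. Their replacement by the free energies of the bare system, made in Ref.~\cite{CI}, is a weak coupling approximation. For example, a spin coupled to one bath spin by $H=\lambda\sigma_z+\kappa\sigma_x\tau_x$ has levels $\pm\sqrt{\lambda^2+\kappa^2}$, so the difference $F_1-F_0$ depends on $\kappa$.

A larger bath generally increases $W_{\max}$, and with it the energy that the piston needs. This cannot be avoided. If the ideal work is unbounded from above, no piston of bounded energy can reproduce it exactly.

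\section{Summary}

A quantum piston of any mass can drive a finite system and record exactly the ideal work statistics, provided that it carries enough energy. The Crooks and Jarzynski relations then hold in their original form, with one measurement on the agent and none on the system. The inequalities of Refs.~\cite{HCS,VC} concern an agent without a compensator. Our result shows that their back-reaction condition is not a restriction of principle.

Two restrictions remain. For a heavy piston, a compensator of fixed range generically needs a strength of order $M^{-1/2}$, and this order suffices. For any piston, the violation integrated over all energies is fixed by Eq.~(\ref{sumrule}).

The compensators are existence results. They are independent of the temperature, but depend on the full Hamiltonian, so they are not a recipe for probing an unknown system. Claim~2 and the upper bound in Claim~3 allow arbitrary Hermitian couplings. We have not shown that they hold with the driven observable alone.

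\begin{thebibliography}{99}
\bibitem{Crooks} G. E. Crooks, Phys. Rev. E {\bf 60}, 2721 (1999).
\bibitem{Jarzynski} C. Jarzynski, Phys. Rev. Lett. {\bf 78}, 2690 (1997).
\bibitem{KT} J. Kurchan, arXiv:cond-mat/0007360; H. Tasaki, arXiv:cond-mat/0009244.
\bibitem{CI} D. Cohen and Y. Imry, Phys. Rev. E {\bf 86}, 011111 (2012); arXiv:1202.4529.
\bibitem{AMOP} \'A. M. Alhambra, L. Masanes, J. Oppenheim and C. Perry, Phys. Rev. X {\bf 6}, 041017 (2016).
\bibitem{VC} A. V. Varma and D. Cohen, arXiv:2507.09977.
\bibitem{Cep} C. Cepollaro, D. Chughtai, A. Spalvieri, M. Huber and A. Rolandi, arXiv:2607.20602.
\bibitem{LMH} P. Lipka-Bartosik, P. Mazurek and M. Horodecki, arXiv:1905.12072.
\bibitem{WSO} M. P. Woods, R. Silva and J. Oppenheim, Ann. Henri Poincar\'e {\bf 20}, 125 (2019).
\bibitem{Aberg} J. \AA berg, Phys. Rev. X {\bf 8}, 011019 (2018).
\bibitem{Holmes} Z. Holmes, S. Weidt, D. Jennings, J. Anders and F. Mintert, arXiv:1806.11256.
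\bibitem{J24} S. L. Jacob, J. Goold, G. T. Landi and F. Barra, arXiv:2404.04923.
\bibitem{JDR} C. Jarzynski, S. Deffner and S. Rahav, {\em Fluctuation theorems for autonomous work} (2025), which treats a classical agent.
\bibitem{J22} S. L. Jacob, M. Esposito, J. M. R. Parrondo and F. Barra, Quantum {\bf 6}, 750 (2022).
\bibitem{J23} S. L. Jacob, G. T. Landi, M. Esposito and F. Barra, arXiv:2302.06516.
\bibitem{HCS} C. Han, D. Cohen and E. Sela, arXiv:2403.06296.
\bibitem{gate} G. Cordourier-Maruri, F. Ciccarello, Y. Omar, M. Zarcone, R. de Coss and S. Bose, arXiv:1008.2370.
\bibitem{Most} A. Mostafazadeh, arXiv:2009.10507.
\bibitem{Koecher} M. Koecher, Amer. J. Math. {\bf 89}, 787 (1967).
\bibitem{Mostow} G. D. Mostow, Ann. of Math. {\bf 52}, 606 (1950).
\bibitem{JS} V. Jurdjevic and H. J. Sussmann, J. Differential Equations {\bf 12}, 313 (1972).
\bibitem{Krener} A. J. Krener, SIAM J. Control {\bf 12}, 43 (1974). The form used here is established in the proof of the theorem in A. A. Agrachev and Yu. L. Sachkov, {\em Control Theory from the Geometric Viewpoint} (Springer, 2004), Chap.~8.
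\bibitem{strong} C. Jarzynski, J. Stat. Mech. P09005 (2004); M. Campisi, P. Talkner and P. H\"anggi, Phys. Rev. Lett. {\bf 102}, 210401 (2009).
\end{thebibliography}

\end{document}
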